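\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\pt}[1]{\langle #1\rangle}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Tr}{Tr}

\title{Seven higgledy-piggledy planes from a root of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Denaux, D'haeseleer and Van de Voorde proved that, for every prime power $q$,
there are seven planes of $\PG(5,q)$ such that each solid is spanned by its
intersections with them. We give an explicit example for every $q$ and a
one-page proof from first principles. For $q\ge3$ the planes are
$\F_{q^3},\zeta\F_{q^3},\dots,\zeta^6\F_{q^3}$, where $\zeta\in\F_{q^6}$ has
order $q^2-q+1$, and the proof uses one Moore determinant and one Vandermonde
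determinant. Separately, we give short direct proofs of the same authors'
descriptions of clubs and scattered linear sets in the Andr\'e/Bruck--Bose
representation.
\end{abstract}

\section{Introduction}

A set of planes of $\PG(5,q)$ is in \emph{higgledy-piggledy arrangement} if
every solid is spanned by its intersections with these planes.

\subsection*{Previous results}

Fancsali and Sziklai \cite{FS} showed that, for $q\ge7$, seven planes are
necessary and ten suffice. Denaux \cite{D} found eight planes for every $q$
and asked for seven. Denaux, D'haeseleer and Van de Voorde
\cite[Theorem~5.6]{DDV} then proved that seven suffice for every $q$.

Their proof, the only earlier one I know, counts the linear sets of rank $3$
through a point of $\PG(1,q^3)$ and shows that they cannot contain all
$7$-subsets through that point. The count rests on a structure theorem for
scattered linear sets \cite[Result~1.8(c)]{DDV}, quoted from earlier work for
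$q\ge5$. Small fields are handled by computer. Explicit examples are given in
\cite[Theorem~5.9]{DDV} for odd $q\equiv1\pmod3$, and for even $q$ such that
$X^3+X+1$ is irreducible. These examples depend on two further theorems
\cite[Theorems~3.8 and~4.6]{DDV}, which describe linear sets in the
Andr\'e/Bruck--Bose (ABB) representation.

Barwick, Hui and Jackson \cite{BHJ} recently gave a shorter proof of those two
theorems in the case of rank $3$ in $\PG(1,q^3)$, valid for all $q$. It quotes
the identification of these linear sets with Sherk surfaces, together with
Sherk's description of the surfaces \cite{S}, and obtains the converses by
counting.

\subsection*{What is new}

Regard $\PG(5,q)$ as the projective space of the $\F_q$-vector space
$\F_{q^6}$. Planes and solids are then $\F_q$-subspaces of dimension $3$
and $4$.

\begin{theorem}\label{main}
Let $q$ be any prime power. Put $n=q^2-q+1$ if $q\ge3$ and $n=9$ if $q=2$, and
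let $\zeta\in\F_{q^6}^*$ have order $n$. Then the seven planes
\[
  H_i=\zeta^i\,\F_{q^3}\qquad(i=0,1,\dots,6)
\]
are pairwise disjoint and in higgledy-piggledy arrangement. If $q\ge3$, no
plane meets all seven.
\end{theorem}

This contains the full statement of \cite[Theorem~5.6]{DDV}. As in that paper,
the planes belong to a Desarguesian spread. The construction and its proof
(Section~\ref{sec:main}) are new. The proof quotes no result beyond basic
linear algebra and field theory, and it needs no linear sets, quadrics or
computer.

Its tools are familiar. The reduction to a transversal plane is from
\cite{FS}. Guruswami and Kopparty \cite{GK} used the zeros of a determinant to
record which members of a family meet a given subspace; see \cite{GXY} for a
version with Moore determinants. The last step is the usual proof of the BCH
bound. The new observation is that the relevant determinant has eight
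monomials, two of which agree on the roots of unity of order $q^2-q+1$.

Section~\ref{sec:abb} is not needed for Theorem~\ref{main}. It reproves the two
ABB theorems of \cite{DDV}, in their full generality and for all $q$, without
counting and without structure theorems for linear sets or Sherk surfaces.

\section{Proof of Theorem \ref{main}}\label{sec:main}

For $u_1,u_2,u_3$ in an extension field of $\F_q$, the \emph{Moore
determinant}
\[
 \Delta(u_1,u_2,u_3)=\det\bigl(u_j^{q^r}\bigr)_{0\le r\le2,\ 1\le j\le3}
\]
is zero if and only if the $u_j$ are linearly dependent over $\F_q$. Indeed, a
dependence among the $u_j$ is a dependence among the columns. Conversely, a
dependence among the rows gives a nonzero polynomial $aX+bX^q+cX^{q^2}$ that
vanishes on the $\F_q$-span of the $u_j$, so this span has at most $q^2$
elements.

The number $n$ is odd, is at least $7$, and divides $q^3+1$. So $\zeta$ exists,
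$\zeta^{q^3}=\zeta^{-1}$, and $\omega=\zeta^2$ also has order $n$. If
$x=\zeta^iy$ with $y\in\F_{q^3}$, then $x^{q^3}=\zeta^{-i}y$. Thus
\begin{equation}\label{eq:H}
  x-\omega^i x^{q^3}=0\qquad\text{for all }x\in H_i=\zeta^i\F_{q^3}.
\end{equation}
In particular, the planes $H_0,\dots,H_{n-1}$ are pairwise disjoint.

Suppose that a solid $W$ is not spanned by its intersections with
$H_0,\dots,H_6$. Then these intersections lie in a plane $U\subset W$. Each of
them is nonzero, since $4+3>6$. So $U$ meets all seven planes.

\medskip\noindent\textbf{The case $q\ge3$.}
We show that no plane $U$ meets all of $H_0,\dots,H_6$. Take a basis
$u_1,u_2,u_3$ of $U$, and for $w\in\F_{q^6}$ put
\[
 D(w)=\Delta\bigl(u_1-wu_1^{q^3},\;u_2-wu_2^{q^3},\;u_3-wu_3^{q^3}\bigr)
     =\det\bigl(u_j^{q^r}-w^{q^r}u_j^{q^{r+3}}\bigr)_{r,j}.
\]
If $U$ meets $H_i$, then by \eqref{eq:H} the $\F_q$-linear map
$x\mapsto x-\omega^ix^{q^3}$ is not injective on $U$, and so $D(\omega^i)=0$.

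Expand $D(w)$ by linearity in each of the three rows. The result is a
polynomial in $w$ with constant term $c_0=\Delta(u_1,u_2,u_3)\ne0$ and seven
further terms. Since $q^2\equiv q-1\pmod n$, their exponents reduce as follows.
\[
\begin{array}{l|ccccccc}
\text{exponent}&1&q&q^2&1+q&1+q^2&q+q^2&1+q+q^2\\ \hline
\text{modulo }n&1&q&q-1&q+1&q&2q-1&2q
\end{array}
\]
The residue $q$ occurs twice. Since $q\ge3$, we have
\[
  0<1<q-1<q<q+1<2q-1<2q<n .
\]
Hence, with $E=\{0,1,q-1,q,q+1,2q-1,2q\}$, there are coefficients $c_e$, not
depending on $i$ and with the same $c_0\neq0$, such that
\[
  D(\omega^i)=\sum_{e\in E}c_e\,(\omega^e)^i\qquad\text{for all }i.
\]
The seven elements $\omega^e$ with $e\in E$ are distinct, so the Vandermonde
matrix $\bigl((\omega^e)^i\bigr)_{0\le i\le6,\ e\in E}$ is invertible.
Therefore $D(\omega^i)\ne0$ for some $i\in\{0,\dots,6\}$, and $U$ does not meet
this $H_i$.

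\medskip\noindent\textbf{The case $q=2$.}
The nine planes $H_0,\dots,H_8$ partition the $63$ nonzero vectors. So the
eight vectors of $W\setminus U$ all lie in $H_7\cup H_8$. Put
$a=\dim(H_7\cap W)$ and $b=\dim(H_8\cap W)$. Then $a,b\ge1$ and $a+b\le4$.
Since $U$ is a hyperplane of $W$, the union $H_7\cup H_8$ contains at most
$2^{a-1}+2^{b-1}\le5$ vectors of $W\setminus U$, a contradiction. \qed

\section{The ABB theorems}\label{sec:abb}

\subsection*{Definitions and statement}

Let $K=\F_{q^t}$ with $t\ge2$. Dimensions and spans $\pt{\cdot}$ are over
$\F_q$. Write $\PG(1,q^t)=K\cup\{\infty\}$, where $x$ stands for $K(x,1)$ and
$\infty$ stands for $K(1,0)$.

Let $U$ be a $k$-dimensional $\F_q$-subspace of $K^2$. The \emph{weight} of a
point is the dimension of its intersection with $U$. The points of positive
weight form the \emph{linear set} $L_U$ of \emph{rank} $k$. It is
\emph{scattered} if all weights are at most $1$, and it is a \emph{club with
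head $P$} if $P$ has weight $k-1$. Multiplying $U$ by an element of $K^*$
changes no weight; we call this \emph{scaling}.

The ABB representation of the line is the projective space of
$K\times\F_q$. The point $x\in K$ becomes the affine point $\pt{(x,1)}$, and
$\infty$ becomes the hyperplane $\pi_\infty$ given by $K\times\{0\}$. We
identify the affine points with $K$, and write the points of $\pi_\infty$ as
$\pt x$ with $x\in K^*$. As in \cite[\S1.2.3]{DDV}, we extend $\pi_\infty$ to
$\PG(t-1,K)$ by
\[
  \pt x\longmapsto(x:x^q:\dots:x^{q^{t-1}}).
\]
The \emph{conjugate points} defining $\pi_\infty$ are then the coordinate
points $e_0,\dots,e_{t-1}$.

For $s\mid t$, the subspaces $c\,\F_{q^s}$ with $c\in K^*$ form a spread
$\cD_s$ of $\pi_\infty$. Its $i$th \emph{indicator space}, for $0\le i<s$, is
spanned over $K$ by the $e_j$ with $j\equiv i\pmod s$. The design $\cH$ of
\cite{DDV} has the same points as $\pi_\infty$, and its blocks are defined as
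follows. Given two points, take the least $s$ such that one member $T$ of
$\cD_s$ contains both. The extension $\overline T$ meets the indicator spaces
in $s$ points. There is a unique normal rational curve of degree $s-1$ through
these $s$ points and the two given ones. Its points in $\pi_\infty$ form the
block.

\begin{theorem}[{\cite[Proposition 3.3, Theorems 3.8 and 4.6]{DDV}}]
\label{abb}
Let $q$ be any prime power, let $A\subseteq K$, and let $2\le k\le t+1$.
\begin{enumerate}
\item[(a)] $A\cup\{\infty\}$ is a club of rank $k$ with head $\infty$ if and
only if $A$ is an affine $(k-1)$-space.
\item[(b)] $A\cup\{\infty\}$ is a club of rank $k$ with head $h\in K$ if and
only if $A$ is the affine part of a cone with vertex $h$ whose base is a
subspace of $\cH$ of projective dimension $k-2$.
\item[(c)] Let $t=3$. Then $A\cup\{\infty\}$ is a scattered linear set of rank
$3$ if and only if $A$ is the affine part of a hyperbolic quadric that meets
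$\pi_\infty$ in a non-degenerate conic whose extension contains the three
conjugate points.
\end{enumerate}
\end{theorem}

\subsection*{Clubs}

It is known that the inverse of a line is a normal rational curve; see
\cite{FKMP,LZ} and \cite[Lemma~2.1]{DDV}. We include a proof in the form that
we need.

\begin{lemma}\label{inv}
The involution $\pt x\mapsto\pt{1/x}$ maps the lines of $\pi_\infty$ onto the
blocks of $\cH$. Hence $\cH$ is a projective space, and its subspaces of
projective dimension $k-2$ are the sets $\{\pt{1/b}:0\ne b\in B\}$, where $B$
is a $(k-1)$-dimensional $\F_q$-subspace of $K$.
\end{lemma}

\begin{proof}
Multiplication by an element of $K^*$ preserves lines. It acts diagonally on
the coordinates, so it also preserves blocks. It therefore suffices to show,
for $b\in K\setminus\F_q$, that the block through $\pt1$ and $\pt{1/b}$ is the
image of the line $\pt{1,b}$.

Here $T=\F_q(b)=\F_{q^s}$, and $\overline T$ consists of the points whose
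coordinates have period $s$. Keep only the first $s$ coordinates. Since
$b,b^q,\dots,b^{q^{s-1}}$ are distinct, the forms
\[
  p_i(\lambda,\mu)=\prod_{0\le j<s,\ j\ne i}(\lambda+\mu b^{q^j})
  \qquad(0\le i<s)
\]
are a (Lagrange) basis of the binary forms of degree $s-1$. So
$(\lambda:\mu)\mapsto(p_0:\dots:p_{s-1})$ is an injective parametrisation of a
normal rational curve. The parameter $(-b^{q^i}:1)$ gives the $i$th coordinate
point, which is where $\overline T$ meets the $i$th indicator space. A
parameter in $\PG(1,q)$ gives the point $\pt{1/(\lambda+\mu b)}$. In
particular this is the curve that defines the block.

Finally, the map
$(y_0:\dots:y_{s-1})\mapsto(y_{s-1}^q:y_0^q:\dots:y_{s-2}^q)$ fixes every
point of $\overline T\cap\pi_\infty$, and it acts on the curve by
$(\lambda:\mu)\mapsto(\lambda^q:\mu^q)$. So no parameter outside $\PG(1,q)$
gives a point of $\pi_\infty$.
\end{proof}

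\begin{proof}[Proof of Theorem \ref{abb}(a) and (b)]
Let $B$ range over the $(k-1)$-dimensional subspaces of $K$.

Up to scaling, the $k$-dimensional subspaces in which $\infty$ has weight
$k-1$ are exactly those of the form $U=(B\times\{0\})\oplus\pt{(a,1)}$ with
$a\in K$. For these, $L_U\cap K=a+B$. This proves (a).

Up to scaling, the $k$-dimensional subspaces in which $h$ has weight $k-1$ and
$\infty$ has positive weight are exactly those of the form
$U=B(h,1)\oplus\pt{(1,0)}$. For these,
\[
  L_U\cap K=\{\,h+\lambda/b:\ \lambda\in\F_q,\ 0\ne b\in B\,\}.
\]
This is the affine part of the cone with vertex $h$ and base
$\{\pt{1/b}:0\ne b\in B\}$, so (b) follows from Lemma~\ref{inv}.
\end{proof}

\subsection*{Scattered linear sets}

We use Witt's extension theorem \cite[Theorem~7.4]{T}, which holds in every
characteristic. Given two isometric finite-dimensional quadratic spaces with
non-degenerate polar forms, it says that every injective, form-preserving
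linear map from a subspace of one into the other extends to a bijective
isometry.

\begin{proof}[Proof of Theorem \ref{abb}(c)]
Let $\Tr$ and $N$ be the trace and norm from $K=\F_{q^3}$ to $\F_q$.

\emph{The conics.} A quadratic form $K\to\F_q$ extends uniquely to a quadratic
form over $K$ in the coordinates $x_i=x^{q^i}$. By uniqueness, the extension
is unchanged when we raise its coefficients to the $q$th power and shift the
indices cyclically. So the form is $\Tr(ax^2+cx^{q+q^2})$ for some $a,c\in K$.
Its extension vanishes at the conjugate points exactly when $a=0$. For
$c\ne0$, the conic $cx_1x_2+c^qx_2x_0+c^{q^2}x_0x_1=0$ is non-degenerate. Thus
the conics in (c) are those defined by the forms
\[
  g_c(x)=\Tr(cx^{q+q^2}),\qquad c\in K^*.
\]

\emph{A hyperbolic form.} Put $\delta(y_1,y_2)=\Delta(1,y_1,y_2)$ for
$y_1,y_2\in K$. Its values lie in $\F_q$, because taking $q$th powers permutes
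the three rows cyclically. So $\delta$ is a nonzero alternating bilinear form
on the $2$-dimensional space $K/\F_q$, that is, a $2\times2$ determinant in a
suitable basis. As a quadratic form on the $4$-dimensional space
$Y=(K/\F_q)^2$, it is therefore hyperbolic. Expanding along the first column
gives
\begin{equation}\label{eq:c}
  \delta(xb_1,xb_2)=g_c(x),\qquad\text{where } c=b_1^qb_2^{q^2}-b_1^{q^2}b_2^q.
\end{equation}
Here $c\ne0$ exactly when $b_1,b_2$ are independent over $\F_q$. Every
$c\in K^*$ occurs, since replacing $(b_1,b_2)$ by
$(\beta b_1/N(\beta),\beta b_2)$ replaces $c$ by $c/\beta$.

\emph{The linear sets.} Up to scaling, the $3$-dimensional subspaces in which
$\infty$ has weight $1$ are exactly those of the form
$U=\pt{(1,0),(a_1,b_1),(a_2,b_2)}$ with $b_1,b_2$ independent. For such a $U$,
define
\begin{equation}\label{eq:M}
  M\colon K\times\F_q\to Y,\qquad M(x,z)=(xb_1-za_1,\ xb_2-za_2).
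\end{equation}
The vector $\lambda_0(1,0)+\lambda_1(a_1,b_1)+\lambda_2(a_2,b_2)$ lies in
$K(x,1)$ if and only if
\[
  \lambda_0=\lambda_1(xb_1-a_1)+\lambda_2(xb_2-a_2).
\]
So the weight of $x$ is the dimension of the space of linear relations between
the two components of $M(x,1)$ in $K/\F_q$. Hence $x\in L_U$ if and only if
$\delta(M(x,1))=0$, and $x$ has weight greater than $1$ if and only if
$M(x,1)=0$. Also $M(x,0)\ne0$ for $x\neq0$, since the independent elements
$xb_1,xb_2$ cannot both lie in $\F_q$. Therefore $L_U$ is scattered if and
only if $M$ is bijective.

If $L_U$ is scattered, then $\delta\circ M$ is a hyperbolic form whose affine
zeros are $L_U\cap K$. By \eqref{eq:c}, its restriction to $\pi_\infty$ is
$g_c$ with $c\neq0$, as required.

Conversely, let $Q$ be a hyperbolic form on $K\times\F_q$ with $Q(x,0)=g_c(x)$
and $c\ne0$. Choose $b_1,b_2$ as in \eqref{eq:c}. The injective map
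$(x,0)\mapsto(xb_1,xb_2)\in Y$ preserves the forms, so by Witt's theorem it
extends to a linear bijection $M$ with $Q=\delta\circ M$. Choose
$a_1,a_2\in K$ with $M(0,1)=(-a_1,-a_2)$ in $Y$. Then $M$ is the map
\eqref{eq:M}. The corresponding $L_U$ is scattered, and $L_U\cap K$ is the set
of affine zeros of $Q$.
\end{proof}

\end{document}
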